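\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\newcommand{\HH}{\mathbb H}
\newcommand{\R}{\mathbb R}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\title[Positively curved Gromoll-Meyer hypersurfaces]{The Gromoll-Meyer sphere as a positively curved hypersurface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Qian, Tang and Yan constructed a nonnegatively curved $S^4$-bundle $N^8$ over $S^4$ with a transnormal system whose hypersurfaces are Gromoll-Meyer spheres of positive Ricci and quasi-positive sectional curvature. We deform their metrics, by an arbitrarily small amount and within nonnegative curvature, so that every one of these hypersurfaces has strictly positive sectional curvature. One hypersurface is totally geodesic, and the only flat planes left in $N^8$ are those which this forces. We also make the foliation isoparametric, for a metric of positive Ricci curvature on $N^8$, keeping positive sectional curvature on all hypersurfaces outside a prescribed neighborhood of the focal set.
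\end{abstract}

\maketitle

\section{Introduction}

The first exotic spheres were found by Milnor \cite{Mil56} among the $S^3$-bundles over $S^4$, and one of them has long served as the test case for questions about their curvature. Let $Sp(2)$ be the group of unitary $2\times2$ matrices over the quaternions $\HH$. The group $K=S^3\times S^3$ acts freely on it by
\begin{equation}\label{K}
(q,p)\cdot Q=\diag(q,q)\,Q\,\diag(\overline p,1).
\end{equation}
Write $\phi_0$ for the restriction of this action to the diagonal $\{p=q\}$. Gromoll and Meyer \cite{GM74} showed that $Sp(2)/K\cong S^4$ and that $\Sigma^7=Sp(2)/\phi_0$ is an exotic sphere, which therefore carries a metric of nonnegative sectional curvature.

Wilhelm \cite{Wil01} and Eschenburg-Kerin \cite{EK08} obtained positive curvature on an open dense subset of $\Sigma^7$, and Petersen-Wilhelm \cite{PW08} proposed a positively curved metric. In 2026, positively curved metrics were constructed on $\Sigma^7$ by Ouyang \cite{Ouy26} and Guo-Fang-Lu \cite{GFL26}, and on all homotopy $7$-spheres by He-Liu-Yau \cite{HLY26}. Those results are intrinsic. Here we ask whether positive curvature is compatible with the extrinsic geometry of $\Sigma^7$ discovered by Qian, Tang and Yan \cite{QTY19}.

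Recall that a function $F$ on a Riemannian manifold is \emph{transnormal} if $|\nabla F|^2$ is a smooth function of $F$. It is \emph{isoparametric} if, moreover, $\Delta F$ is a continuous function of $F$. Its regular level sets are the transnormal (or isoparametric) hypersurfaces, and its singular level sets are the focal submanifolds \cite{Wan87}. Extend (\ref{K}) to $Sp(2)\times S^4$, where $S^4\subset\R\oplus\HH$ is the unit sphere, by $(q,p)\cdot(t_1,t_2)=(t_1,pt_2\overline q)$, and put
\[
N^8=(Sp(2)\times S^4)/K,\qquad F([Q,(t_1,t_2)])=t_1 .
\]
Then $N^8$ is an $S^4$-bundle over $S^4$, hence simply connected. The level sets $\Sigma^7_\theta=F^{-1}(\cos\theta)$, $0<\theta<\pi$, are diffeomorphic to $\Sigma^7$, and $M_\pm=F^{-1}(\pm1)$ are diffeomorphic to $S^4$. For $r=(r_1,r_2)$ with $r_1,r_2>0$, let $g_r$ be the left invariant metric on $Sp(2)$ in which $\left(\begin{smallmatrix}x&y\\-\overline y&z\end{smallmatrix}\right)$ has squared length $\frac{r_1}2|x|^2+|y|^2+\frac{r_2}2|z|^2$. By \cite[Theorem 1.1]{QTY19}, it is nonnegatively curved exactly when $r_1+r_2\le2$. In that range, \cite[Theorem 1.5]{QTY19} states that $F$ is transnormal for the induced metric on $N^8$, that $\Sigma^7_{\pi/2}$ and $M_\pm$ are totally geodesic, and that each $\Sigma^7_\theta$ has positive Ricci curvature and quasi-positive sectional curvature.

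To go further we need new metrics on $Sp(2)$. Call a metric on $Sp(2)$ \emph{horizontally positive} if it is $K$-invariant and every $2$-plane orthogonal to an orbit of $\phi_0$ has positive sectional curvature in $Sp(2)$ itself. We write $g^*$ for the dual of a metric $g$. Our first result is

\begin{thm}\label{A}
(1). $Sp(2)$ admits a horizontally positive right invariant metric $h$.

(2). If $r_1+r_2\le2$ and $\eta>0$, the metric $g_{r,\eta}$ defined by $g_{r,\eta}^*=g_r^*+\eta h^*$ is horizontally positive.
\end{thm}

\begin{rem}
The proof of (1) builds on \cite{Ouy26}. We use the inverse-linear paths of Huizenga-Tapp \cite{HT07}. The strategy of testing their cubic curvature coefficient on a critical set of commuting pairs is Ouyang's, and so is the operator $\Psi$ of Section 2, up to a rotation of coordinates and the values of two constants. Ouyang's positivity, however, uses the O'Neill term of $Sp(2)\to\Sigma^7$, and $N^8$ is the base of a different submersion. The new point is to do without that term, which is the purpose of Lemma \ref{shift}. No result of \cite{Ouy26,GFL26,HLY26} is assumed below.
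\end{rem}

Give $N^8$ the quotient of the product of $g_{r,\eta}$ and the unit round metric. As $\eta\to0$, it converges smoothly to the metric of \cite{QTY19}. Recall that $\Ric_k>0$ means $\sum_{i=1}^k\sec(e_0,e_i)>0$ for all orthonormal $e_0,\dots,e_k$. The main result of this paper is

\begin{thm}\label{B}
Let $r_1+r_2\le 2$ and $\eta>0$.

(1). $N^8$ has nonnegative sectional curvature, $|\nabla F|^2=1-F^2$, and $\Sigma^7_{\pi/2}$ and $M_\pm$ are totally geodesic.

(2). Every transnormal hypersurface $\Sigma^7_\theta$, $0<\theta<\pi$, has strictly positive sectional curvature, and so do $M_\pm$.

(3). A $2$-plane of $N^8$ is flat if and only if it is spanned by a horizontal vector of the Riemannian submersion $N^8\to Sp(2)/K$ and a vector normal to the level set of $F$. In particular, $N^8$ has $\Ric_5>0$.
\end{thm}

To our knowledge, this is the first example of a positively curved exotic sphere that is a totally geodesic hypersurface of a closed, simply connected, nonnegatively curved manifold. The ambient curvature cannot be improved, as Frankel's argument \cite{Fra61} shows:

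\begin{prop}\label{C}
Consider any metric on $N^8$ for which $F$ is transnormal and $\Sigma^7_{\pi/2}$ is totally geodesic. Then $\Ric_4>0$ fails. If the metric is nonnegatively curved, then for each unit vector $\nu$ normal to a level set of $F$ there is a $4$-dimensional space of vectors $X\perp\nu$ with $\sec(\nu,X)=0$.
\end{prop}

For the metrics of \cite{QTY19}, the function $F$ is not isoparametric. It is observed there that the construction of Qian-Tang \cite{QT15} makes $F$ isoparametric, but gives no information on the curvature of $N^8$ or of the hypersurfaces. Theorem \ref{A} allows us to control both.

\begin{thm}\label{D}
For every $\theta_0\in(0,\frac\pi2)$ there is a metric of positive Ricci curvature on $N^8$ with the following properties.

(1). $F$ is isoparametric, $|\nabla F|^2=1-F^2$, and $\Sigma^7_{\pi/2}$ and $M_\pm$ are totally geodesic.

(2). Every $\Sigma^7_\theta$ has positive Ricci curvature, and it has positive sectional curvature when $\theta_0\le\theta\le\pi-\theta_0$.
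\end{thm}

\begin{rem}
We do not know whether a single metric can satisfy both Theorems \ref{B} and \ref{D}, nor whether the restriction on $\theta$ in Theorem \ref{D} can be removed.
\end{rem}

Section 2 constructs the metrics on $Sp(2)$. Section 3 treats the transnormal system on $N^8$, and Section 4 the isoparametric foliation.

\section{Horizontally positive metrics on $Sp(2)$}

On $\mathfrak{sp}(2)$ we use the $\Ad$-invariant inner product $\la x,y\ra=-\frac12\operatorname{Re}\tr(xy)$. The Jacobi identity gives
\begin{equation}\label{J}
\la[a,y],[x,c]\ra+\la[a,x],[c,y]\ra=\la[x,y],[a,c]\ra .
\end{equation}
Given a self-adjoint operator $\Lambda$ and a small $s>0$, put $\Phi=I+s\Lambda$ and define a right invariant metric by
\[
h_{\Lambda,s}(UQ,VQ)=\la\Phi^{-1}U,V\ra,\qquad U,V\in\mathfrak{sp}(2).
\]
Let $k(U,V)$ be the unnormalized sectional curvature of the pair $UQ,VQ$. For $x,y\in\mathfrak{sp}(2)$ set
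\begin{gather*}
A_\Lambda=[\Lambda x,y]+[x,\Lambda y],\qquad C_\Lambda=[\Lambda x,y]-[x,\Lambda y],\qquad D_\Lambda=[\Lambda x,\Lambda y],\\
k_3^\Lambda(x,y)=-\la A_\Lambda,D_\Lambda\ra+\tfrac34\la A_\Lambda,\Lambda A_\Lambda\ra+\tfrac14\la C_\Lambda,\Lambda C_\Lambda\ra-\la[\Lambda x,x],\Lambda[\Lambda y,y]\ra .
\end{gather*}
The following expansion goes back to \cite{HT07}. We include the computation.

\begin{lem}\label{expansion}
Fix $\Lambda$ and write $z=[x,y]$. Uniformly for $|x|,|y|\le1$,
\[
k(\Phi x,\Phi y)=\tfrac14|z|^2+s^3k_3^\Lambda(x,y)+O\big(s|z|^2+s^2|z|+s^4\big).
\]
\end{lem}

\begin{proof}
P\"uttmann's formula \cite{Put99}, which has the same form for left and right invariant metrics, reads
\begin{align*}
k(U,V)={}&\tfrac12\la[\Phi^{-1}U,V]+[U,\Phi^{-1}V],[U,V]\ra-\tfrac34\la\Phi^{-1}[U,V],[U,V]\ra\\
&+\la\Gamma(U,V),\Phi\Gamma(U,V)\ra-\la\Gamma(U,U),\Phi\Gamma(V,V)\ra,
\end{align*}
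where $2\Gamma(U,V)=[U,\Phi^{-1}V]+[V,\Phi^{-1}U]$. Dropping the subscript $\Lambda$ and putting $Y=z+sA+s^2D$, we get
\[
k(\Phi x,\Phi y)=\tfrac12\la2z+sA,Y\ra-\tfrac34\la\Phi^{-1}Y,Y\ra+\tfrac{s^2}4\la C,\Phi C\ra-s^2\la[\Lambda x,x],\Phi[\Lambda y,y]\ra .
\]
The coefficients of $s^0$ and $s^1$ are $\frac14|z|^2$ and $\frac34\la\Lambda z,z\ra$. Up to $O(|z|)$, the coefficient of $s^2$ is
\[
-\tfrac14|A|^2+\tfrac14|C|^2-\la[\Lambda x,x],[\Lambda y,y]\ra=-\la[\Lambda x,y],[x,\Lambda y]\ra-\la[\Lambda x,x],[\Lambda y,y]\ra,
\]
which equals $-\la z,D\ra=O(|z|)$ by (\ref{J}). Up to $O(|z|)$, the coefficient of $s^3$ is $k_3^\Lambda$.
\end{proof}

In particular, on commuting pairs $k_3^\Lambda$ is multiplied by the square of the determinant under a change of basis of $\operatorname{span}(x,y)$.

Let $G=\{\diag(q,q)\mid q\in S^3\}$, let $\mathfrak g$ be its Lie algebra, and let $\Pi$ be the orthogonal projection onto $\mathfrak g$. Adding a multiple of $\Pi$ to $\Lambda$ is a Cheeger deformation \cite{Che73} along $G$. Its effect on the cubic coefficient can be computed exactly.

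\begin{lem}\label{shift}
Let $\Psi$ be self-adjoint and commute with $\Ad(G)$, and put $n=[\Pi x,\Pi y]$. Then
\[
k_3^{\Psi+m\Pi}=k_3^\Psi+m^3|n|^2+\tfrac32m^2\la\Pi A_\Psi,n\ra+\tfrac34m|\Pi A_\Psi|^2 .
\]
Consequently $k_3^{\Psi+m\Pi}\ge k_3^\Psi+\frac m{16}\big(|n|^2+|\Pi A_\Psi|^2\big)$ for $m\ge1$.
\end{lem}

\begin{proof}
If $\Lambda$ is self-adjoint and commutes with $\Ad(G)$, then for $a\in\mathfrak g$ we have $\la a,[\Lambda x,y]\ra=\la\Lambda[a,x],y\ra=\la a,[x,\Lambda y]\ra$. Hence
\begin{equation}\label{inv}
\Pi[\Lambda x,y]=\Pi[x,\Lambda y]=\tfrac12\Pi A_\Lambda,\qquad\Pi C_\Lambda=0,\qquad\Pi[\Lambda x,x]=0 .
\end{equation}
Write $A,C,D$ for the brackets belonging to $\Psi$. Put $a=\Pi x$, $a'=\Pi y$ and $E_\pm=[a,y]\pm[x,a']$, so that $\Pi E_+=2n$. The brackets belonging to $\Psi+m\Pi$ are $A+mE_+$, $C+mE_-$ and $D+m\Psi E_++m^2n$. By (\ref{inv}),
\begin{align*}
k_3^{\Psi+m\Pi}={}&-\la A+mE_+,D+m\Psi E_++m^2n\ra+\tfrac34\la A+mE_+,\Psi(A+mE_+)\ra\\
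&+\tfrac34m|\Pi A+2mn|^2+\tfrac14\la C+mE_-,\Psi(C+mE_-)\ra\\
&-\la[\Psi x,x]+m[a,x],\Psi([\Psi y,y]+m[a',y])\ra .
\end{align*}
The coefficient of $m^3$ is $|n|^2$. By (\ref{J}) and (\ref{inv}), that of $m^2$ is
\[
2\la A,n\ra-\la[a,y],[\Psi x,a']\ra-\la[a,\Psi x],[a',y]\ra=2\la A,n\ra-\la[\Psi x,y],n\ra=\tfrac32\la A,n\ra .
\]
The coefficient of $m$ is $\frac34|\Pi A|^2+\Theta(x,y)+\Theta(y,x)$, where
\[
\Theta(x,y)=\la[\Psi x,y],[a,\Psi y]\ra-\la[a,y],[\Psi x,\Psi y]\ra-\la[a,\Psi x],[\Psi y,y]\ra
\]
vanishes by (\ref{J}). The last assertion follows from $\alpha^2-\frac32\alpha\beta+\frac34\beta^2\ge\frac1{16}(\alpha^2+\beta^2)$, with $\alpha=m|n|$ and $\beta=|\Pi A|$.
\end{proof}

We now fix $\Psi$. For $\tau\in\R$ and $u,v,w\in\operatorname{Im}\HH=\R^3$, write
\[
(\tau;u,v,w)=\begin{pmatrix}u+v&\tau+w\\-\tau+w&u-v\end{pmatrix}.
\]
This element has squared length $\tau^2+|u|^2+|v|^2+|w|^2$, and its projection to $\mathfrak g$ is $(0;u,0,0)$. The group $\Ad(G)$ fixes $\tau$ and rotates $u,v,w$ simultaneously. The bracket is
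\begin{equation}\label{bracket}
\begin{split}
\tfrac12[(\tau;u,v,w),(\tau';u',v',w')]=\big(&w\cdot v'-v\cdot w';\ \ u\times u'+v\times v'+w\times w',\\
&u\times v'+v\times u'+\tau w'-\tau'w,\\
&u\times w'+w\times u'+\tau'v-\tau v'\big).
\end{split}
\end{equation}
The operator
\[
\Psi(\tau;u,v,w)=(2\tau;\ v+w,\ u+v,\ u-w)
\]
is self-adjoint and commutes with $\Ad(G)$.

The tangent space of the $\phi_0$-orbit through $Q$ consists of the vectors $\diag(a,a)Q-Q\diag(a,0)$ with $a\in\operatorname{Im}\HH$. So, for any $\Lambda$ and $s$, the vector $(\Phi x)Q$ is $h_{\Lambda,s}$-orthogonal to this orbit if and only if $x$ lies in
\[
\mathcal H_Q=\{x=(\tau;u,v,w)\mid(Q^{-1}xQ)_{11}=2u\}.
\]

\begin{lem}\label{critical}
Let $x,y\in\mathcal H_Q$ be linearly independent, and suppose that $[x,y]=0$, $[\Pi x,\Pi y]=0$ and $\Pi A_\Psi=0$. Then $k_3^\Psi(x,y)>0$.
\end{lem}

\begin{proof}
The hypotheses and the conclusion depend only on $\operatorname{span}(x,y)$. We begin with two consequences of the definition of $\mathcal H_Q$.

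First, $\mathcal H_Q\cap\mathfrak g=0$, because $|(Q^{-1}\diag(u,u)Q)_{11}|\le|u|$.

Second, $\Pi x$ and $\Pi y$ cannot both vanish. Otherwise
\[
Q^{-1}xQ=\begin{pmatrix}0&\xi\\-\overline\xi&\zeta\end{pmatrix},\qquad Q^{-1}yQ=\begin{pmatrix}0&\xi'\\-\overline{\xi'}&\zeta'\end{pmatrix}.
\]
The $(1,1)$ entry of their commutator shows that $\xi,\xi'$ are linearly dependent over $\R$, so we may assume $\xi'=0$ and $\zeta'\ne0$. The $(1,2)$ entry then gives $\xi=0$, and the $(2,2)$ entry makes $\zeta$ a multiple of $\zeta'$. This contradicts independence.

Since $\Pi x$ and $\Pi y$ commute, they are proportional. We can therefore take
\[
x=(\tau;0,v,w),\qquad y=(\tau';u,v',w'),\qquad|u|=1 .
\]
By (\ref{bracket}), the condition $[x,y]=0$ reads
\begin{gather}
w\cdot v'=v\cdot w',\qquad v\times v'+w\times w'=0,\label{e1}\\
v\times u+\tau w'-\tau'w=0,\qquad w\times u+\tau'v-\tau v'=0 .\label{e2}
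\end{gather}
By (\ref{inv}), the condition $\Pi A_\Psi=0$ reads $v\times(u+v')+w\times(u-w')=0$, that is,
\begin{equation}\label{e3}
(v+w)\times u+2\,v\times v'=0 .
\end{equation}
Write $v=\alpha u+v_\perp$ and $w=\beta u+w_\perp$ with $v_\perp,w_\perp\perp u$.

\smallskip\noindent\textbf{Case 1:} $\tau\ne0$. We may assume $\tau=1$ and $\tau'=0$. Then (\ref{e2}) gives $w'=u\times v$ and $v'=w\times u$, so
\[
v\times v'=\alpha w_\perp-(v_\perp\cdot w_\perp)u,\qquad w\times w'=(v_\perp\cdot w_\perp)u-\beta v_\perp .
\]
Thus $\alpha w_\perp=\beta v_\perp$ by (\ref{e1}), and the $u$-component of (\ref{e3}) gives $v_\perp\cdot w_\perp=0$. Together these imply $\alpha w_\perp=0$. Now (\ref{e3}) gives $v_\perp+w_\perp=0$, whence $v_\perp=w_\perp=0$. So $v'=w'=0$ and $y\in\mathfrak g$, which is impossible.

\smallskip\noindent\textbf{Case 2:} $\tau=0$, $\tau'\ne0$. Pairing (\ref{e3}) with $v$ gives $v\cdot(w\times u)=0$. The second equation in (\ref{e2}) then gives $v=0$, and the first gives $w=0$. So $x=0$, which is impossible.

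\smallskip\noindent\textbf{Case 3:} $\tau=\tau'=0$. By (\ref{e2}), $v=\alpha u$ and $w=\beta u$. By (\ref{e1}), $(v'\cdot u,w'\cdot u)$ is a multiple of $(\alpha,\beta)$. After subtracting a multiple of $x$ from $y$, we have $v',w'\perp u$. Then (\ref{e3}) and (\ref{e1}) give $\alpha v'=\beta w'=0$. As $y\notin\mathfrak g$, one of $\alpha,\beta$ vanishes. Rescaling $x$, we reach one of two normal forms, with $c\perp u$:
\[
\text{(a)}\ \ x=(0;0,u,0),\ y=(0;u,0,c);\qquad\text{(b)}\ \ x=(0;0,0,u),\ y=(0;u,c,0).
\]
In (a) we have $\Psi x=(0;u,u,0)$ and $\Psi y=(0;c,u,u-c)$. In (b) we have $\Psi x=(0;u,0,-u)$ and $\Psi y=(0;c,u+c,u)$. Put $e=u\times c$. With upper signs for (a) and lower signs for (b), formula (\ref{bracket}) yields $[\Psi x,x]=0$ and
\[
A_\Psi=2(\mp1;0,e,e),\qquad C_\Psi=\pm2(1;0,-e,e),\qquad D_\Psi=2(-1;e,e,-e).
\]
Hence $\la A_\Psi,D_\Psi\ra=\pm4$ and $\la A_\Psi,\Psi A_\Psi\ra=\la C_\Psi,\Psi C_\Psi\ra=8$. So $k_3^\Psi(x,y)$ equals $4$ in (a) and $12$ in (b).
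\end{proof}

We can now prove the first theorem.

\medskip\noindent\textbf{Theorem \ref{A}.} \emph{(1). $Sp(2)$ admits a horizontally positive right invariant metric $h$.}

\emph{(2). For $r_1+r_2\le2$ and $\eta>0$, the metric $g_{r,\eta}$ is horizontally positive.}

\medskip\noindent\textbf{Proof of (1):}
Let $\mathcal I$ be the compact set of triples $(Q,x,y)$ with $x,y\in\mathcal H_Q$ orthonormal for $\la\,,\ra$. Let $\mathcal I_0\subset\mathcal I$ be the closed subset where $[x,y]=0$. By Lemma \ref{critical}, the function $|[\Pi x,\Pi y]|^2+|\Pi A_\Psi|^2$ has a positive lower bound on the compact set $\mathcal I_0\cap\{k_3^\Psi\le0\}$. By Lemma \ref{shift} we can thus fix $m$ so large that $\Lambda=\Psi+m\Pi$ satisfies $k_3^\Lambda>0$ on $\mathcal I_0$.

By compactness there is $c_0>0$ such that, at each point of $\mathcal I$, either $k_3^\Lambda\ge c_0$ or $|[x,y]|\ge c_0$. Lemma \ref{expansion} gives a constant $c_1$ such that
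\[
k(\Phi x,\Phi y)\ge\tfrac18|[x,y]|^2+s^3k_3^\Lambda(x,y)-c_1s^4
\]
on $\mathcal I$ for small $s$. In both alternatives the right side is positive once $s>0$ is small, uniformly on $\mathcal I$. Fix such an $s$ and put $h=h_{\Lambda,s}$. This metric is right invariant, and it is left $G$-invariant because $\Lambda$ commutes with $\Ad(G)$. So it is $K$-invariant. Every plane orthogonal to a $\phi_0$-orbit is spanned by $(\Phi x)Q,(\Phi y)Q$ for some $(Q,x,y)\in\mathcal I$.\hfill$\Box$

\medskip\noindent\textbf{Proof of (2):}
The metric $g_{r,\eta}$ is $K$-invariant because $g_r$ and $h$ are. We present it as a quotient of $Sp(2)\times Sp(2)$, as in Wilking's doubling construction \cite{Wilk02}. Give the first factor the metric $\eta^{-1}h$ and the second the metric $g_r$. The multiplication map $(Q_1,Q_2)\mapsto Q_1Q_2$ is the quotient by the free isometric action $(Q_1,Q_2)\mapsto(Q_1R^{-1},RQ_2)$, $R\in Sp(2)$.

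A covector $\xi$ at $Q$ pulls back to $(\xi,L_Q^*\xi)$ at $(Q,I)$, where $L_Q$ is left translation. Its squared length is $\eta h^*(\xi,\xi)+g_r^*(\xi,\xi)$. So the quotient metric is $g_{r,\eta}$, and the horizontal lift of the vector dual to $\xi$ has first component $\eta\xi^{\sharp}$, where $\xi^\sharp$ is the $h$-dual of $\xi$.

A plane that is $g_{r,\eta}$-orthogonal to the $\phi_0$-orbit is dual to two independent covectors annihilating that orbit. The first components of its lift therefore span a plane which is $h$-orthogonal to the orbit, and this has positive curvature by (1). The second factor is nonnegatively curved by \cite[Theorem 1.1]{QTY19}. The Gray-O'Neill formula completes the proof.\hfill$\Box$

\section{Geometry of the transnormal system on $N^8$}

We prove Theorem \ref{B} in the following more general form.

\medskip\noindent\textbf{Theorem \ref{B}$'$.} \emph{Assertions (1)--(3) of Theorem \ref{B} hold for the metric on $N^8$ induced by any horizontally positive metric $g$ on $Sp(2)$ and the unit round metric on $S^4$.}

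\medskip\noindent\textbf{Proof of (1):}
Every point of $N^8$ has a representative $(Q,t)$ with $t=(\cos\theta,\sin\theta)$, $0\le\theta\le\pi$. The diagonal of $K$ fixes $t$. Hence, if $(X,v)$ is orthogonal to the $K$-orbit of $(Q,t)$, then $X$ is orthogonal to the $\phi_0$-orbit of $Q$. Let $(X_1,v_1)$, $(X_2,v_2)$ be the horizontal lifts of an orthonormal basis of a plane $\varpi$ in $N^8$. Writing $k_g$ for the unnormalized curvature of $g$, the Gray-O'Neill formula gives
\begin{equation}\label{ON}
\sec(\varpi)\ge k_g(X_1,X_2)+|v_1\wedge v_2|^2 .
\end{equation}
By horizontal positivity, $k_g(X_1,X_2)\ge0$, with equality only if $X_1,X_2$ are linearly dependent. So $N^8$ is nonnegatively curved.

The function $t_1$ is $K$-invariant, so its gradient is horizontal and $|\nabla F|^2=1-F^2$. The reflections $t_1\mapsto-t_1$ and $t_2\mapsto-t_2$ commute with $K$ and descend to isometries of $N^8$. Since $K$ acts freely on $Sp(2)$, their fixed point sets are $\Sigma^7_{\pi/2}$ and $M_+\cup M_-$. These submanifolds are therefore totally geodesic.\hfill$\Box$

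\medskip\noindent\textbf{Proof of (2):}
With its induced metric, $\Sigma^7_\theta$ is the Riemannian quotient
\begin{equation}\label{leaf}
\big((Sp(2),g)\times S^3(\sin\theta)\big)/K,
\end{equation}
where $S^3(\rho)$ denotes the round sphere of radius $\rho$. As $K$ is transitive on $S^3$, no nonzero vector $(0,v)$ is horizontal for this quotient. So a horizontal plane projects isomorphically to a plane in $Sp(2)$. At the representative chosen above, that plane is orthogonal to the $\phi_0$-orbit, and thus has positive curvature. The second factor is nonnegatively curved, so the Gray-O'Neill formula shows that $\Sigma^7_\theta$ is positively curved.

The focal submanifolds are isometric to $(Sp(2),g)/K$. A plane orthogonal to a $K$-orbit is orthogonal to the $\phi_0$-orbit, so they are positively curved too.\hfill$\Box$

\medskip\noindent\textbf{Proof of (3):}
The projection $N^8\to Sp(2)/K$ is a Riemannian submersion. Its horizontal vectors are those whose lift is $(X,0)$, with $X$ orthogonal to the $K$-orbit in $Sp(2)$. The normal vectors of the level sets of $F$ are those whose lift is $(0,v)$, with $v$ orthogonal to the $K$-orbit in $S^4$.

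If $\sec(\varpi)=0$, then (\ref{ON}) gives $X_1\wedge X_2=0$ and $v_1\wedge v_2=0$. The lift of $\varpi$ then has a basis $(X,0)$, $(0,v)$. Both vectors are horizontal for the $K$-action, so $\varpi$ has the stated form. Conversely, away from $M_\pm$, such a plane lifts to the span of two commuting horizontal fields $(X,0)$ and $(0,\partial_\theta)$, and so it is flat. Along $M_\pm$ the same follows by continuity.

Finally, fix a unit vector $e_0$. The vectors orthogonal to $e_0$ that span a flat plane with it form the kernel of the nonnegative Jacobi operator on $e_0^\perp$. By the description just given, this kernel has dimension at most $4$. Hence $\Ric_5>0$.\hfill$\Box$

\begin{rem}\label{tubes}
The proof of (2) applies to $((Sp(2),g)\times S^3(\rho))/K$ for every $\rho>0$. Replacing $S^4$ by the Euclidean space $\HH$, we get a complete nonnegatively curved metric on a rank four vector bundle over $S^4$, in which every distance tube about the zero section is a positively curved exotic sphere. The general relation between nonnegatively curved vector bundles and positively curved sphere bundles is studied by Tapp \cite{Tap03}.
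\end{rem}

\noindent\textbf{Proof of Proposition \ref{C}:}
By \cite{Wan87}, the regular level sets of $F$ are tubes about either focal submanifold. In particular, for each unit normal vector $\nu$ of $M_+$, the geodesic $c_\nu$ meets the regular levels orthogonally and reaches $\Sigma^7_{\pi/2}$ at time $\ell=d(M_+,\Sigma^7_{\pi/2})$.

Translate a unit vector $X\in TM_+$ parallelly along $c_{\nu}$ and $c_{-\nu}$. At the far ends it is tangent to the totally geodesic hypersurface $\Sigma^7_{\pi/2}$. Both geodesics minimize the distance from $M_+$ to $\Sigma^7_{\pi/2}$, so both second variations of length are nonnegative. In their sum the second fundamental form of $M_+$ cancels, leaving
\[
\int_0^\ell\sec(c_\nu',X)+\int_0^\ell\sec(c_{-\nu}',X)\le0 .
\]
Summing over an orthonormal basis of the tangent space of $M_+$ rules out $\Ric_4>0$. If the curvature is nonnegative, both integrands vanish identically. The same argument applies to $M_-$, and every unit normal of a level set is tangent to one of these geodesics.\hfill$\Box$

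\section{Geometry of the isoparametric foliation on $N^8$}

Fix the metric $h$ of Theorem \ref{A}, and let $g_B$ be the positively curved quotient metric on $B=Sp(2)/K$. Regard $\Sigma^7$ as the bundle $\pi:(Sp(2)\times S^3)/K\to B$, so that $N^8\setminus(M_+\cup M_-)=\Sigma^7\times(0,\pi)$. The $h$-orthogonal complements of the $K$-orbits form a principal connection, which induces a splitting $T\Sigma^7=\mathcal H\oplus\mathcal V$. Its parallel transport preserves the unit round metric $\sigma$ on the fibers.

A vertical covector $\zeta$ determines a linear form on the Lie algebra of $K$, through the action on $S^3$. Let $f(\zeta,\zeta)$ be its squared length with respect to the metric that $h$ induces on the $K$-orbit. Then $f$ is a smooth nonnegative symmetric form on $\mathcal V^*$. For $\rho>0$ and $\kappa\ge0$, define
\[
\sigma_\kappa^*=\sigma^*+\kappa f,\qquad\gamma_{\rho,\kappa}=\pi^*g_B\oplus\rho^2\sigma_\kappa .
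\]
Pulling covectors back to $(Sp(2),h)\times S^3(\rho)$, one sees that the dual of the quotient metric is $g_B^*\oplus(\rho^{-2}\sigma^*+f)$. The quotient metric is thus $\gamma_{\rho,\rho^2}$, and by Remark \ref{tubes},
\begin{equation}\label{pos}
\gamma_{\rho,\rho^2}\ \text{has positive sectional curvature for every }\rho>0 .
\end{equation}
At the other extreme, $\gamma_{\rho,0}$ is a connection metric with totally geodesic fibers. The next lemma is a version of the classical estimate for shrinking fibers (cf.\ \cite[Chapter 9]{Bes87}).

\begin{lem}\label{ricci}
For small $\rho$ and $0\le\kappa\le\rho^2$, and for $\gamma_{\rho,\kappa}$-unit vectors $X\in\mathcal H$ and $V\in\mathcal V$, the Ricci tensor of $\gamma_{\rho,\kappa}$ satisfies
\begin{gather*}
\Ric(X,X)=\Ric_B(X,X)+O(\rho^2),\qquad\Ric(X,V)=O(\rho),\\
\Ric(V,V)=\rho^{-2}\big(2+O(\kappa)\big)+O(\rho^2).
\end{gather*}
In particular, it is positive definite.
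\end{lem}

\begin{proof}
Work in orthonormal frames of $\gamma_{\rho,\kappa}$. O'Neill's integrability tensor $\mathcal A$ is $O(\rho)$. The second fundamental form $\mathcal T$ of the fibers is $O(\kappa)$, since parallel transport preserves $\sigma_0=\sigma$. A horizontal covariant derivative does not change these orders, while a vertical one multiplies them by at most $O(\rho^{-1})$.

Now use the Ricci formulas of a Riemannian submersion \cite[Proposition 9.36]{Bes87}. The horizontal and vertical blocks differ from the Ricci tensors of the base and the fiber by terms quadratic in $\mathcal A,\mathcal T$ and by horizontal derivatives of $\mathcal T$. All of these are $O(\rho^2)$. The mixed block consists of vertical derivatives of $\mathcal T$, horizontal derivatives of $\mathcal A$, and products of $\mathcal A$ and $\mathcal T$. All of these are $O(\rho)$.
\end{proof}

To prove Theorem \ref{D}, we pass from $\kappa=0$ near the focal set to $\kappa=\rho^2$ in the middle. We then tilt the normal direction to make the mean curvature constant. This is Moser's method \cite{Mos65}, which also underlies \cite{QT15}. For the curvature estimate, it matters that the tilt preserves the fibration $\pi$.

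\medskip\noindent\textbf{Proof of Theorem \ref{D}:}

\smallskip\noindent\textbf{Step 1: the hypersurfaces.}
Choose a smooth $\chi:[0,\pi]\to[0,1]$, symmetric about $\frac\pi2$, with $\chi=0$ on $[0,\frac{\theta_0}2]$ and $\chi=1$ on $[\theta_0,\pi-\theta_0]$. Put $I=[\frac{\theta_0}4,\pi-\frac{\theta_0}4]$. For small $\eps>0$, consider
\[
\min\big\{\sin\theta,\ \eps\cos\big(\tfrac\theta2-\tfrac\pi4\big)\big\}.
\]
Its two corners are concave and lie outside $I$, and elsewhere it satisfies $\rho''\le-\frac14\rho$. Rounding the corners gives a smooth function $\rho(\theta)$, symmetric about $\frac\pi2$ and positive on $(0,\pi)$, such that
\[
\rho\le\eps,\qquad\rho''\le-\tfrac15\rho,\qquad\rho=\sin\theta\ \text{ near }0\text{ and }\pi,\qquad\rho=\eps\cos\big(\tfrac\theta2-\tfrac\pi4\big)\ \text{ on }I .
\]
Concavity gives $|\rho'|\le1$. Set $\kappa=\chi\rho^2$ and $\gamma_\theta=\gamma_{\rho(\theta),\kappa(\theta)}$. By (\ref{pos}) and Lemma \ref{ricci}, these metrics have the properties in (2) when $\eps$ is small. From now on, implied constants may depend on $\theta_0$ and $\chi$, but not on $\eps$.

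\smallskip\noindent\textbf{Step 2: the normal direction.}
Let $\mu_0$ and $\dv_0$ be the volume element and divergence of $\gamma_{1,0}$. The volume element of $\gamma_\theta$ is $\rho^3e^{j}\mu_0$, where $j=0$ wherever $\chi=0$, and $j=O(\eps^2)$ in every $C^l$ norm on $\Sigma^7\times I$. Choose $c(\theta)$ so that $\varphi=(c-\partial_\theta j)e^j$ has integral zero over $(\Sigma^7,\mu_0)$. We solve
\begin{equation}\label{moser}
\dv_0(e^jZ)=\varphi
\end{equation}
for a vector field $Z=Z_\theta$ on $\Sigma^7$ that projects to $B$.

Let $J$ and $\overline\varphi$ be the fiber integrals of $e^j$ and $\varphi$ with respect to $\sigma$. Solve $\Delta_B\psi=\overline\varphi$, and let $Z^{\mathcal H}$ be the horizontal lift of $J^{-1}\nabla\psi$. Since parallel transport preserves $\sigma$, the fiber integral of $\dv_0(e^jZ^{\mathcal H})$ is $\Delta_B\psi=\overline\varphi$. Hence
\[
\Delta_\sigma\psi_1=\varphi-\dv_0(e^jZ^{\mathcal H})
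\]
has a unique solution with mean zero on each fiber. The field $Z=Z^{\mathcal H}+e^{-j}\nabla^\sigma\psi_1$ then solves (\ref{moser}).

The Laplacians used here do not depend on $\eps$ or $\theta$. So $Z$ is smooth in $\theta$, and both $c$ and $Z$ are $O(\eps^2)$ in every $C^l$ norm over $I$. Moreover, $Z_\theta=0$ whenever $\partial_\theta j$ vanishes identically on $\Sigma^7\times\{\theta\}$. This is the case for $\theta\le\frac{\theta_0}2$, for $\theta\ge\pi-\frac{\theta_0}2$, and, by symmetry, for $\theta=\frac\pi2$.

Define a metric $\widehat g$ on $\Sigma^7\times(0,\pi)$ by requiring that it induce $\gamma_\theta$ on $\Sigma^7_\theta$ and that $\nu=\partial_\theta+Z$ be a unit normal. Near $M_\pm$ it equals $\pi^*g_B+d\theta^2+\sin^2\theta\,\sigma$, the connection metric on $N^8\to B$ with round fibers. So it extends smoothly to $N^8$, and $M_\pm$ are totally geodesic.

Since $\nabla\theta=\nu$, we have $|\nabla F|^2=1-F^2$. The shape operator $S=\nabla\nu$ of $\Sigma^7_\theta$ is
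\[
S=\tfrac12\gamma_\theta^{-1}(\partial_\theta\gamma_\theta+\mathcal L_Z\gamma_\theta),
\]
which vanishes at $\theta=\frac\pi2$. By (\ref{moser}), its trace is
\[
H=3\frac{\rho'}\rho+\partial_\theta j+e^{-j}\dv_0(e^jZ)=3\frac{\rho'}\rho+c(\theta).
\]
Thus $\Delta F=-\cos\theta-H\sin\theta$ depends only on $\theta$, and it equals $-4F$ near $M_\pm$. This proves (1).

\smallskip\noindent\textbf{Step 3: the Ricci curvature of $N^8$.}
As $H$ is constant on each hypersurface, the Riccati, Codazzi and Gauss equations give, for $W$ tangent to $\Sigma^7_\theta$,
\begin{equation}\label{GC}
\begin{gathered}
\widehat{\Ric}(\nu,\nu)=-H'-|S|^2,\qquad\widehat{\Ric}(\nu,W)=(\dv S)(W),\\
\widehat{\Ric}(W,W)=\Ric_{\gamma_\theta}(W,W)-\la(\mathcal L_\nu S+HS)W,W\ra .
\end{gathered}
\end{equation}
Write $W=X+V\in\mathcal H\oplus\mathcal V$, and let $\mathcal P$ be the projection onto $\mathcal V$. Up to sign, $\dv\mathcal P$ is dual to the mean curvature vector of the fibers, so it is $O(\kappa)$. Fix $b>0$ with $\Ric_B\ge2b\,g_B$.

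For $\theta\notin I$ we have $\kappa=0$, $Z=0$ and $S=\frac{\rho'}\rho\mathcal P$. Hence $\widehat{\Ric}(\nu,\nu)=-3\rho''/\rho\ge\frac35$ and $\widehat{\Ric}(\nu,W)=0$. By Lemma \ref{ricci},
\[
\widehat{\Ric}(W,W)\ge b|X|^2-O(\eps)|X||V|+\Big(\frac{2(1-\rho'^2)}{\rho^2}-\frac{\rho''}\rho-O(\eps^2)\Big)|V|^2 .
\]
The last bracket is at least $\frac15-O(\eps^2)$. So, for small $\eps$, the Ricci tensor has a uniform positive lower bound on this region. The bound persists on $M_\pm$ by continuity.

For $\theta\in I$, write $S=\frac{\rho'}\rho\mathcal P+S_1$. Here $\rho/\eps$ is a fixed positive function. Use local $\gamma_\theta$-orthonormal frames made of basic horizontal fields $X_i$ and vertical fields $\rho^{-1}U_a$, where the $U_a$ are $\sigma_\kappa$-orthonormal. Since $Z$ projects to $B$, the brackets $[Z,U_a]$ are vertical. It follows that the horizontal and vertical blocks of $\mathcal L_Z\gamma_\theta$ are $O(\eps^2)$ in these frames, and that its mixed block is $O(\eps^3)$. Also $\partial_\theta\sigma_\kappa=O(\eps^2)$. Therefore the components of $S_1$ are $O(\eps^2)$, together with their derivatives in fixed local coordinates on $\Sigma^7\times I$.

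The brackets of the frame fields with one another have components $O(\eps^{-1})$, and their brackets with $\nu$ have components $O(1)$. Hence
\[
\dv S_1=O(\eps),\qquad\mathcal L_\nu S_1=O(\eps^2),\qquad\mathcal L_\nu\mathcal P=\mathcal L_Z\mathcal P=O(\eps^2).
\]
Substituting in (\ref{GC}) and using Lemma \ref{ricci} and $\rho''=-\frac14\rho$, we obtain
\begin{gather*}
\widehat{\Ric}(\nu,\nu)=\tfrac34+O(\eps^2),\qquad\widehat{\Ric}(\nu,W)=O(\eps)|W|,\\
\widehat{\Ric}(W,W)\ge b|X|^2-O(\eps)|X||V|+\big(2\rho^{-2}-O(1)\big)|V|^2 .
\end{gather*}
Since $\rho\le\eps$, the Ricci tensor is positive definite over $I$ as well when $\eps$ is small.\hfill$\Box$

\end{document}
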